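\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand\bR{\mathbb{R}}
\newcommand\bM{\mathbb{M}}
\newcommand\bS{\mathbb{S}}
\newcommand\bL{\mathbb{L}}
\newcommand\bE{\mathbb{E}}
\newcommand\cR{\mathcal{R}}
\newcommand\cT{\mathcal{T}}
\newcommand\cK{\mathcal{K}}
\newcommand\Ds{|D|^{\sigma}}
\newcommand\osc{\operatorname{osc}}

\begin{document}

\title[Nonlocal equations under a Carleson condition]{Sobolev regularity for nonlocal equations with discontinuous kernels under a Carleson condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $L_Ku-\lambda u=f$ in $\bR^d$, where $L_K$ is a nondivergence form operator of order $\sigma\in(0,2)$ whose kernel $K(x,y)$ is only measurable in $y$. Maximal $L_p$-regularity was known for kernels that are square-Dini continuous in $x$. We remove continuity: it suffices that $K$ be the sum of a homogeneous kernel with small mean oscillation and a kernel whose oscillation has a small Carleson norm. The result holds for all $p\in(1,\infty)$, all $A_p$ weights and all $\lambda>0$, and it has a parabolic version. The constants stay bounded as $\sigma\to2$, and the limit is the classical estimate for VMO coefficients. For perturbations of the fractional Laplacian with a prescribed majorant, we show that the Carleson condition is necessary and sufficient for operator boundedness, and that its vanishing form is necessary and sufficient for maximal regularity with a uniform constant.
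\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{eq}
L_Ku-\lambda u=f\quad\text{in }\bR^d,
\end{equation}
where $d\ge1$, $\sigma\in(0,2)$, and
\begin{gather*}
L_Ku(x):=\int_{\bR^d}\delta_yu(x)K(x,y)\frac{dy}{|y|^{d+\sigma}},\\
\delta_yu(x):=u(x+y)-u(x)-(1_{\sigma>1}+1_{\sigma=1}1_{|y|<1})\,y\cdot\nabla u(x).
\end{gather*}
The kernel is bounded and nondegenerate, and has no regularity in $y$. We ask how much it may oscillate in $x$ before the estimate
\[
\|(-\Delta)^{\sigma/2}u\|_{L_p}+\lambda\|u\|_{L_p}\le N\|f\|_{L_p}
\]
breaks down.

Our answer is a Carleson condition. Let $\osc_rE(x)$ be the mean oscillation of a kernel $E$ on $B_r(x)$, averaged over the jumps that matter at scale $r$. We prove the estimate when $K=H+E$, where $H$ is homogeneous in $y$ with small mean oscillation, and
\[
\fint_{B_\rho(x_0)}\Big(\int_0^\rho(\osc_rE(x))^2\frac{dr}r\Big)^{q/2}dx
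\]
is uniformly small on small balls, for a suitable $q$. Neither part has to be continuous.

For second-order equations, VMO coefficients are enough \cite{CFL,Kr}. All the results we know for nonlocal equations with kernels rough in $y$ require continuity in $x$. Kernels independent of $x$ were treated in \cite{DK12}, and H\"older continuous kernels in \cite{MP14,DJK23,DL23}. Liu \cite{L26} showed that uniform continuity is not sufficient. Ryu \cite{R26} proved weighted estimates, uniform as $\sigma\to2$, under the Dini condition on the modulus of continuity $\omega$. The strongest earlier result is due to Dong, Jung, and Kim \cite{DJK26}. They obtained elliptic and parabolic estimates when $\int_0^1\omega(r)^2\,dr/r<\infty$, and showed that this is optimal among moduli of continuity. In both \cite{R26} and \cite{DJK26}, $\lambda$ is large.

Theorems \ref{thm_bound}--\ref{thm_par} contain the global boundedness and solvability theorems of \cite{R26,DJK26}. They allow discontinuous kernels, give elliptic solvability for every $\lambda>0$, and yield the second-order VMO estimate as $\sigma\to2$. Theorem \ref{thm_sharp} shows that the Carleson condition cannot be replaced by any weaker bound on the size of a perturbation. Theorem \ref{thm_large} shows that its smallness cannot be dropped. In particular, boundedness and maximal regularity have different thresholds, which moduli of continuity do not distinguish.

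The proof starts by splitting $L_K$ into a paraproduct and a remainder. This splitting was applied to $L_K$ in \cite{DJK26} and goes back to Coifman and Meyer \cite{CM}. Since our kernels need not be close to an $x$-independent kernel on any ball, we cannot freeze them as in \cite{R26,DJK26}. Instead we invert the paraproduct one frequency block at a time. We estimate the remainder on atoms, using the method of rotations for the homogeneous part. The form of our hypothesis is suggested by the Carleson conditions in the theory of elliptic measure \cite{FKP,KP}. As in the second-order theory \cite{Kr}, small $\lambda$ is reached through the maximum principle. Our counterexamples exploit the same gap between $\ell_1$ and $\ell_2$ sums as the lacunary series of \cite{L26}, but use Gaussian sums over dyadic cubes.

Section \ref{sec_main} states the results. Sections \ref{sec_aux} and \ref{sec_an} contain the estimates for single frequency blocks and for the two parts of $L_K$. The positive results are proved in Section \ref{sec_proof}, and the counterexamples are built in Section \ref{sec_counter}.

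\section{Main results}\label{sec_main}

\subsection{Notation and function spaces}

We write $\Ds:=(-\Delta)^{\sigma/2}$, and $\fint$ for an average. The Hardy--Littlewood maximal operator is $\bM$, and $\bM_sv:=(\bM|v|^s)^{1/s}$. Throughout, $p\in(1,\infty)$ and $w$ is a Muckenhoupt weight with $[w]_{A_p}\le K_0$. The norm of $L_{p,w}:=L_p(\bR^d,w\,dx)$ is $\|\cdot\|_{p,w}$, and $w$ is omitted when $w=1$. The space $H^\sigma_{p,w}:=(1-\Delta)^{-\sigma/2}L_{p,w}$ has the equivalent norm $\|u\|_{p,w}+\|\Ds u\|_{p,w}$, and $C_c^\infty$ is dense in it; see \cite[Section 2.1]{R26}.

As in \cite{R26}, a constant depends on $\widetilde\sigma$ if it is uniform for $\sigma$ in a compact subset of $(0,1)$, or for $\sigma=1$, or for $\sigma\in[\sigma_0,2)$ with $\sigma_0>1$.

\subsection{Nonlocal equations under a Carleson condition}

A real measurable function $K(x,y)$ is a \emph{kernel with bound $\Lambda$} if $|K|\le(2-\sigma)\Lambda$ and, when $\sigma=1$,
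\begin{equation}\label{cancel}
\int_{r_1<|y|<r_2}yK(x,y)\frac{dy}{|y|^{d+1}}=0\quad\text{for all }x\text{ and }0<r_1<r_2.
\end{equation}
It is \emph{homogeneous} if $K(x,y)=K(x,y/|y|)$.

\begin{assumption}\label{as_ell}
$K$ is a nonnegative kernel with bound $\Lambda$, and for some $\nu>0$ and all $x,\xi$,
\[
\int_{|\xi\cdot y|\le1}|\xi\cdot y|^2K(x,y)\frac{dy}{|y|^{d+\sigma}}\ge\nu|\xi|^\sigma .
\]
\end{assumption}

Let $\chi(s)$ be $\min\{s,1\}$, $\min\{s^2,1\}$, or $\min\{s^2,s\}$, according as $\sigma<1$, $\sigma=1$, or $\sigma>1$. For $r>0$ and $\kappa=\kappa(y)$, put
\[
\pi_r(dy):=(2-\sigma)r^\sigma\chi(|y|/r)\frac{dy}{|y|^{d+\sigma}},\qquad \|\kappa\|_{(r)}:=\frac{\|\kappa\|_{L_2(\pi_r)}}{2-\sigma}.
\]
The mass of $\pi_r$ is independent of $r$ and lies between $|\bS^{d-1}|$ and $N(d,\widetilde\sigma)$. Define
\begin{gather*}
\osc_rK(x):=\fint_{B_r(x)}\|K(x,\cdot)-K(z,\cdot)\|_{(r)}\,dz,\qquad
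[K]_{*,R}:=\sup_{x_0,\ \rho\le R}\fint_{B_\rho(x_0)}\osc_\rho K\,dx,\\
[K]_{q,R}:=\sup_{x_0,\ \rho\le R}\Big(\fint_{B_\rho(x_0)}\Big(\int_0^\rho(\osc_rK(x))^2\frac{dr}r\Big)^{q/2}dx\Big)^{1/q}.
\end{gather*}

\begin{assumption}[$q,\gamma,R$]\label{as_osc}
There is a homogeneous kernel $H$ with bound $\Lambda$ such that $[H]_{*,R}+[K-H]_{q,R}\le\gamma$.
\end{assumption}

Boundedness needs neither smallness nor nondegeneracy.

\begin{theorem}\label{thm_bound}
There is $q=q(d,p,K_0)\ge2$ with the following property. Let $K$ and $H$ be kernels with bound $\Lambda$, with $H$ homogeneous and $[K-H]_{q,R}<\infty$ for some $R>0$. Then $L_K$ extends to a bounded operator from $H^\sigma_{p,w}$ to $L_{p,w}$, and
\[
\|L_Ku\|_{p,w}\le N(\Lambda+[K-H]_{q,R})\|\Ds u\|_{p,w}+N\Lambda R^{-\sigma}\|u\|_{p,w},
\]
where $N=N(d,p,K_0,\widetilde\sigma)$.
\end{theorem}

\begin{theorem}\label{thm_ell}
There are $q=q(d,p,K_0)\ge2$ and positive $\gamma,N$, depending only on $d,p,K_0,\nu,\Lambda,\widetilde\sigma$, such that the following holds under Assumptions \ref{as_ell} and \ref{as_osc} $(q,\gamma,R)$. For every $\lambda>0$ and $f\in L_{p,w}$, equation \eqref{eq} has a unique solution $u\in H^\sigma_{p,w}$. If $\lambda\ge NR^{-\sigma}$, then
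\begin{equation}\label{est}
\|\Ds u\|_{p,w}+\lambda\|u\|_{p,w}\le N\|f\|_{p,w}.
\end{equation}
For smaller $\lambda>0$, \eqref{est} holds with a constant that also depends on $\lambda R^\sigma$.
\end{theorem}

For the parabolic version, let $T\in(0,\infty)$, $p_1\in(1,\infty)$, $[w_1]_{A_{p_1}(\bR)}\le K_0$, and $\bL:=L_{p_1}((0,T),w_1\,dt;L_{p,w})$. A \emph{test function} is a smooth function on $[0,T]\times\bR^d$ that vanishes for $t=0$ and for large $|x|$. Let $\mathbb H$ be the closure of the test functions in the norm $\|u_t\|_\bL+\|\Ds u\|_\bL+\|u\|_\bL$.

\begin{theorem}\label{thm_par}
There are $q,\gamma,N$ as in Theorem \ref{thm_ell}, with $\gamma,N$ also depending on $p_1$, such that the following holds. Let $K(t,x,y)$ be measurable and satisfy Assumptions \ref{as_ell} and \ref{as_osc} $(q,\gamma,R)$ for each $t$. For $\lambda\ge NR^{-\sigma}$ and $f\in\bL$, there is a unique $u\in\mathbb H$ with $u_t-L_Ku+\lambda u=f$, and
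\[
\|u_t\|_\bL+\|\Ds u\|_\bL+\lambda\|u\|_\bL\le N\|f\|_\bL .
\]
\end{theorem}

\begin{remark}
In the following cases, Assumption \ref{as_osc} holds for any given $q\ge2$ and $\gamma>0$ once $R$ is small.

$(i)$ \emph{Square-Dini continuity.} If $|K(x,y)-K(z,y)|\le(2-\sigma)\omega(|x-z|)$ with $\omega$ nondecreasing, then $[K]_{q,R}^2\le N\int_0^R\omega^2\,dr/r$. Thus $H=0$ covers the kernels of \cite{R26,DJK26}.

$(ii)$ \emph{Square-Dini mean oscillation.} It is enough that $\omega(r)$ bound the mean oscillation of $K(\cdot,y)/(2-\sigma)$ on balls of radius at most $r$, for all $y$. Indeed, the John--Nirenberg inequality gives $\fint_{B_\rho}(\osc_rK)^q\le N\omega(Nr)^q$ for $r\le\rho$, and Minkowski's inequality applies. Such kernels may be discontinuous.

$(iii)$ \emph{No VMO condition is needed.} The kernel $K=2+\sin(x_1|y|^{-1/2})$ satisfies $\osc_rK\le Nr^\varepsilon$ for some $\varepsilon(\sigma)>0$. Yet its mean oscillation in $x$ is not small uniformly in $y$ at any scale.

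$(iv)$ \emph{Homogeneous VMO kernels.} Take $H=K=(2-\sigma)h(x,y/|y|)$, with $h$ in VMO as an $L_2(\bS^{d-1})$-valued function of $x$. For a symmetric uniformly elliptic VMO matrix $a(x)$, the choice
\[
h(x,\vartheta)=2|B_1|^{-1}(\det a)^{-1/2}(\vartheta\cdot a^{-1}\vartheta)^{-(d+2)/2}
\]
gives $L_Ku\to a^{ij}D_{ij}u$ as $\sigma\to2$, for $u\in C_c^\infty$. So \eqref{est} yields the classical weighted $W^2_p$ estimate in the limit.
\end{remark}

\subsection{Necessity of the Carleson condition}

Let $c=c_{d,\sigma}$ be the constant with $L_c=-\Ds$, and let $\ell(Q)$ be the side length of a cube. A \emph{majorant} is a bounded family $\omega=(\omega_Q)$ of nonnegative numbers, indexed by the dyadic cubes with $\ell(Q)\le1$, such that $\bar\omega(r):=\sup_{\ell(Q)\le r}\omega_Q\to0$ as $r\to0$. Set $\Omega(x,r):=\omega_Q$ if $x\in Q$ and $\ell(Q)/2<r\le\ell(Q)$, and $\Omega(x,r):=0$ if $r>1$. The Carleson norm of $\omega$ at small scales is
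\[
C(\omega):=\lim_{r\to0}\ \sup_{\ell(J)\le r}\frac1{|J|}\sum_{Q\subset J}\omega_Q^2|Q|\in[0,\infty],
\]
where $J$ is dyadic. Let $\cK(\omega)$ consist of the kernels that are even in $y$ and satisfy
\begin{equation}\label{class}
|K(x,y)-c|\le\min\{c/2,\ A\,\Omega(x,|y|)\}\quad\text{for some }A=A(K).
\end{equation}

\begin{theorem}\label{thm_sharp}
Let $w=1$ and let $\omega$ be a majorant.

$(i)$ $L_K$ is bounded from $H^\sigma_p$ to $L_p$ for every $K\in\cK(\omega)$ if and only if $C(\omega)<\infty$.

$(ii)$ There is one constant $N$ such that each $K\in\cK(\omega)$ satisfies \eqref{est}, for all $u\in C_c^\infty$ and all large $\lambda$, if and only if $C(\omega)=0$.

$(iii)$ If $C(\omega)=\infty$, then for some $K\in\cK(\omega)$ there is no $N$ such that
\begin{equation}\label{weak}
\|\Ds u\|_p\le N(\|L_Ku\|_p+\|u\|_p),\quad u\in C_c^\infty .
\end{equation}
\end{theorem}

The uniformity in $(ii)$ is the one found in \cite{R26,DJK26} and in Theorem \ref{thm_ell}: only the threshold for $\lambda$ depends on the oscillation of $K$. A finite Carleson norm is not enough even when $N$ may depend on $K$.

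\begin{theorem}\label{thm_large}
For every $d,\sigma,p$ there are a majorant with $C(\omega)<\infty$ and a kernel $K\in\cK(\omega)$ for which \eqref{weak} fails for every $N$. The operator $L_K$ is nevertheless bounded from $H^\sigma_{\tilde p,w}$ to $L_{\tilde p,w}$ for all $\tilde p\in(1,\infty)$ and $w\in A_{\tilde p}$.
\end{theorem}

All our counterexamples are uniformly continuous in $(x,y)$. These theorems are statements about classes of kernels. We do not characterize the individual kernels satisfying \eqref{weak}. Nor do we decide which majorants with $0<C(\omega)<\infty$ admit \eqref{weak} with a constant depending on $K$.

\section{Auxiliary results}\label{sec_aux}

Fix a radial $\varphi\in C_c^\infty(B_2)$ equal to one on $B_1$. Put $S_k:=\varphi(2^{-k}D)$, $P_k:=S_k-S_{k-1}$, and
\[
\phi_r(z):=r^{-d}(1+|z/r|^2)^{-(d+\sigma)/2}.
\]
Then $\phi_r*|v|\le N\bM v$, $\phi_r*\phi_r\le N\phi_r$, and $|D^j\phi_r|\le Nr^{-j}\phi_r$. By the first of these bounds and duality,
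\begin{equation}\label{dual}
\Big\|\sum_k\phi_{r_k}*|g_k|^2\Big\|_{q/2}\le N\Big\|\sum_k|g_k|^2\Big\|_{q/2},\quad 2\le q<\infty .
\end{equation}
Write $\|(g_k)\|_{p,w}:=\|(\sum_k|g_k|^2)^{1/2}\|_{p,w}$. We use the following classical facts \cite{AJ,DK18,Ku}.
\begin{enumerate}
\item[(F1)] There is $s=s(d,p,K_0)\in(1,\min\{p,2\})$ with $[w]_{A_{p/s}}\le N$, and then $\|(\bM_sg_k)\|_{p,w}\le N\|(g_k)\|_{p,w}$. The same follows for $\bM$.
\item[(F2)] If $\psi\in C_c^\infty(\bR^d\setminus\{0\})$, then $\|(\psi(2^{-k}D)g)\|_{p,w}\le N\|g\|_{p,w}$. If $\hat g_k$ is supported in $\{2^{k-2}\le|\xi|\le2^{k+2}\}$, then $\|\sum_kg_k\|_{p,w}\le N\|(g_k)\|_{p,w}$.
\item[(F3)] If $g\in L_{p,w}$, then $\|g\|_{p,w}\le N\|g^\#\|_{p,w}$, where $g^\#$ is the Fefferman--Stein sharp function.
\end{enumerate}

The dilation $K(x,y)\mapsto K(\tau x,\tau y)$ preserves our assumptions, with $R$ replaced by $R/\tau$. It corresponds to $u\mapsto u(\tau\cdot)$ and $\lambda\mapsto\tau^\sigma\lambda$; for $\sigma=1$ this uses \eqref{cancel}. Dilations also preserve $[w]_{A_p}$. Finally, $\pi_r\le\tau^2\pi_{\tau r}$ for $\tau\ge1$, and therefore
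\begin{equation}\label{doub}
\|\kappa\|_{(r)}\le\tau\|\kappa\|_{(\tau r)},\qquad\osc_rK\le\tau^{d+1}\osc_{\tau r}K .
\end{equation}

The first lemma refines the pointwise bound of \cite{DJK26}. For an $x$-dependent kernel, we apply it at the point $x$ with $\kappa=K(x,\cdot)$.

\begin{lemma}\label{lem_block}
Let $\kappa(y)$ be a kernel with bound $\Lambda$, $r>0$, $1\le s\le2$, and $\alpha:=2-2/s$.

$(i)$ If $v$ is a Schwartz function with $\hat v$ supported in $\overline{B_{4/r}}$, then
\[
r^\sigma|L_\kappa v|\le N\Lambda^{1-\alpha}\|\kappa\|_{(r)}^\alpha\,(\phi_r*|v|^s)^{1/s}.
\]

$(ii)$ If $v\in C^2$ and $r^j|D^jv|\le\phi_r$ for $j=0,1,2$, then $r^\sigma|L_\kappa v|\le N\Lambda\phi_r$.

Here $N=N(d,\widetilde\sigma)$.
\end{lemma}

\begin{proof}
By scaling, let $r=1$. Put $v^*(x):=\sup_{B_1(x)}(|v|+|Dv|+|D^2v|)$. Taylor's formula gives
\[
|\delta_yv(x)|\le N\chi(|y|)v^*(x)+1_{|y|\ge1}|v(x+y)|.
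\]
Since $\chi(|y|)\ge1$ for $|y|\ge1$, H\"older's inequality for $\pi_1$ yields
\begin{align*}
|L_\kappa v(x)|&\le\Big\|\frac{\kappa}{2-\sigma}\Big\|_{L_{s'}(\pi_1)}\Big\|\frac{\delta_yv(x)}{\chi(|y|)}\Big\|_{L_s(\pi_1)}\\
&\le N\Lambda^{1-\alpha}\|\kappa\|_{(1)}^\alpha\big(v^*+(\phi_1*|v|^s)^{1/s}\big)(x).
\end{align*}
In $(i)$, $v=v*\Psi$ for a fixed Schwartz function $\Psi$, so $v^*\le N\phi_1*|v|\le N(\phi_1*|v|^s)^{1/s}$. In $(ii)$, take $s=1$ and note that $v^*+\phi_1*|v|\le N\phi_1$.
\end{proof}

\begin{lemma}\label{lem_heat}
Let $\kappa(t,y)$ be measurable and satisfy Assumption \ref{as_ell} for each $t$. Let $m_t$ be the symbol of $L_{\kappa(t)}$, and $U_{\tau,t}:=\exp\int_\tau^tm_{t'}(D)\,dt'$. The convolution kernel $h^j_{\tau,t}$ of $P_jU_{\tau,t}$ satisfies
\[
|h^j_{\tau,t}(z)|\le Ne^{-c_02^{j\sigma}(t-\tau)}\,2^{jd}(1+2^j|z|)^{-d-\sigma/2},\quad\tau\le t,
\]
where $N$ and $c_0>0$ depend only on $d,\nu,\Lambda,\widetilde\sigma$.
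\end{lemma}

\begin{proof}
We may take $j=0$ and $\tau=0$. Since $1-\cos s\ge s^2/3$ for $|s|\le1$, we have $\operatorname{Re}m_t(\xi)\le-\nu|\xi|^\sigma/3$. Hence $|h^0_{0,t}|\le Ne^{-\nu t/12}$.

By the L\'evy--Khintchine formula, $U_{0,t}$ is convolution with a probability measure. Given $\varepsilon>0$, Lemma \ref{lem_block} $(ii)$ provides $r\ge1$ with $|L_{\kappa(t)}\phi_r|\le\varepsilon\phi_r$. Thus
\[
U_{0,t}\phi_r=\phi_r+\int_0^tU_{0,t'}L_{\kappa(t')}\phi_r\,dt'\le\phi_r+\varepsilon\int_0^tU_{0,t'}\phi_r\,dt',
\]
and Gronwall's inequality gives $U_{0,t}\phi_r\le e^{\varepsilon t}\phi_r$. The kernel of $P_0$ is dominated by $N_\varepsilon\phi_r$, so $|h^0_{0,t}(z)|\le N_\varepsilon e^{\varepsilon t}(1+|z|)^{-d-\sigma}$. Take the geometric mean of the two bounds, with weight $\theta=\sigma/(2d+2\sigma)$ on the first, and choose $\varepsilon=\theta\nu/24$.
\end{proof}

\begin{lemma}\label{lem_hom}
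There are operators $Y_\vartheta$, $\vartheta\in\bS^{d-1}$, commuting with translations and bounded on $L_q$ by $N(d,q,\widetilde\sigma)$ for every $q\in(1,\infty)$, with the following property. For every homogeneous kernel $H=(2-\sigma)h(x,y/|y|)$ and Schwartz function $v$,
\[
L_Hv(x)=\int_{\bS^{d-1}}h(x,\vartheta)\,Y_\vartheta\Ds v(x)\,d\vartheta .
\]
\end{lemma}

\begin{proof}
Pass to polar coordinates. The radial integral of the symbol is computed in \cite[Lemma 14.11]{Sa}. It shows that we may take the multiplier $\mu(\vartheta\cdot\xi/|\xi|)$, where
\[
\mu(\tau)=\frac{\Gamma(3-\sigma)}{\sigma(\sigma-1)}(-i\tau)^\sigma\quad(\sigma\ne1),\qquad\mu(\tau)=-\frac\pi2|\tau|-i\tau\log|\tau|\quad(\sigma=1).
\]
For $\sigma=1$ we have discarded terms linear in $\vartheta$, which is allowed by \eqref{cancel}. Since $|\tau^j\mu^{(j)}(\tau)|\le N_j$ for $0<|\tau|\le1$, the function $\xi^\beta D^\beta[\mu(\xi_1/|\xi|)]$ is bounded off the coordinate hyperplanes for every multi-index $\beta$. The Marcinkiewicz multiplier theorem gives the bound for $\vartheta=e_1$, and a rotation gives it for all $\vartheta$.
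\end{proof}

\section{Analysis of nonlocal operators}\label{sec_an}

Let $K^{(k)}:=S_{k-3}K$, with $S_{k-3}$ acting in $x$. This is a kernel with bound $N\Lambda$. For $u\in C_c^\infty$, write
\begin{equation}\label{split}
\begin{gathered}
L_Ku=L_KS_0u+\Pi_Ku+\cR_Ku,\\
\Pi_Ku:=\sum_{k\ge1}L_{K^{(k)}}P_ku,\qquad\cR_Ku:=\sum_{k\ge1}L_{K-K^{(k)}}P_ku .
\end{gathered}
\end{equation}
Both series converge absolutely in $L_{p,w}$ by Lemma \ref{lem_block} $(i)$. For each $y$, the product $K^{(k)}(\cdot,y)\,\delta_yP_ku$ has spectrum in $\{2^{k-2}\le|\xi|\le2^{k+2}\}$, and hence so does $L_{K^{(k)}}P_ku$. Lemma \ref{lem_block} $(i)$ with $s=1$, (F1), and (F2) therefore give
\begin{equation}\label{para}
\|L_KS_0u\|_{p,w}\le N\Lambda\|u\|_{p,w},\qquad\|\Pi_Ku\|_{p,w}\le N\Lambda\|\Ds u\|_{p,w}.
\end{equation}

We first estimate the remainder.

\begin{lemma}\label{lem_rem}
There is $q=q(d,p,K_0)>4$ such that the following holds. Let $K$ and $H$ be kernels with bound $\Lambda$, with $H$ homogeneous. Let $E:=K-H$, $A\ge2$, and
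\[
\varepsilon:=A^d\big([E]_{q,4A}+\Lambda^{1-1/q}[H]_{*,4A}^{1/q}\big)+\Lambda A^{-\sigma/2}.
\]
Then $\|\cR_Ku\|_{p,w}\le N(d,p,K_0,\widetilde\sigma)\,\varepsilon\,\|\Ds u\|_{p,w}$ for $u\in C_c^\infty$.
\end{lemma}

\begin{proof}
Take $s$ from (F1) for the dual weight $w':=w^{1-p'}\in A_{p'}$, and let $q:=2s'$. Fix $n$ and put
\[
\cT_K:=\sum_{k=1}^n\cT_{K,k},\qquad\cT_{K,k}:=L_{K-K^{(k)}}|D|^{-\sigma}P_k .
\]
It suffices to bound $\cT_K$ on $L_{p,w}$ by $N\varepsilon$, uniformly in $n$. Note that $\cT_K$ is linear in $K$ and vanishes if $K$ is independent of $x$.

\textbf{Step 1.} We estimate $\cT_K$ on an atom, away from its support. By Lemma \ref{lem_block} $(ii)$, $\cT_{K,k}$ has an integral kernel $\Theta_k(x,x-z)$ with
\[
|\Theta_k(x,z)|+2^{-k}|D_z\Theta_k(x,z)|\le N\Lambda\phi_{2^{-k}}(z).
\]
In particular, $\cT_K$ is bounded on $L_{p,w}$ for fixed $n$.

Call $a$ an \emph{atom} on $B=B_\rho(x_0)$ if $|a|\le1_B$ and either $\rho=1$, or $\rho<1$ and $\int a=0$. For $|x-x_0|\ge2\rho$, using the cancellation when $2^k\rho\le1$, we get
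\[
|\cT_{K,k}a(x)|\le N\Lambda\min\{1,2^k\rho\}\rho^d\phi_{2^{-k}}(x-x_0).
\]
We bound the minimum by $(2^k\rho)^{\sigma/2}$ and sum in $k$ to obtain
\begin{equation}\label{tail}
|\cT_Ka(x)|\le N\Lambda(\rho/|x-x_0|)^{d+\sigma/2},\quad|x-x_0|\ge2\rho .
\end{equation}

Let $B^*:=B_{A\rho}(x_0)$, $a_k:=2^{k\sigma}|D|^{-\sigma}P_ka$, and $\delta_k:=(1+2^kA\rho)^{-d-2}$. We have $\|a_k\|_\infty\le N(2^k\rho)^{d+1}$, again by cancellation when $2^k\rho\le1$. This and (F2) give
\begin{equation}\label{atom}
\sum_k\delta_k\|a_k\|_\infty\le NA^{-d-1},\qquad\|(a_k)\|_q\le N|B|^{1/q}.
\end{equation}

\textbf{Step 2.} We estimate $\cT_Ea$ on $B^*$. The kernel of $S_{k-3}$ has integral one and is dominated by $N\sum_{i\ge0}2^{-i(d+4)}|B_{2^{i-k}}|^{-1}1_{B_{2^{i-k}}}$. By \eqref{doub} and the bound $\osc_rE\le N\Lambda$,
\[
\|(E-E^{(k)})(x,\cdot)\|_{(2^{-k})}\le N\sum_{i\ge0}2^{-i(d+3)}\osc_{2^{i-k}}E(x)\le Nb_k(x)+N\Lambda\delta_k,
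\]
where $b_k$ is the sum of $2^{-i}\osc_{2^{i-k}}E$ over those $i\ge0$ with $2^{i-k}\le A\rho$. Young's inequality for sequences and \eqref{doub} show that
\[
\sum_kb_k^2\le N\int_0^{2A\rho}(\osc_rE)^2\frac{dr}r .
\]
Lemma \ref{lem_block} $(i)$ with exponent $2$ gives $|\cT_{E,k}a|\le N(b_k+\Lambda\delta_k)(\phi_{2^{-k}}*|a_k|^2)^{1/2}$. By the Cauchy--Schwarz and H\"older inequalities, \eqref{dual}, and \eqref{atom},
\begin{equation}\label{locE}
\|\cT_Ea\|_{L_{q/2}(B^*)}\le N\big([E]_{q,2A}+\Lambda A^{-d-1}\big)|B^*|^{2/q}.
\end{equation}

\textbf{Step 3.} We estimate $\cT_Ha$ on $B^*$. Let $\bar H(y)$ be the average of $H(\cdot,y)$ over $2B^*$. Write $H-\bar H=H_1+H_2$, where $H_1:=(H-\bar H)1_{2B^*}(x)$. For $x\in B^*$ we have $H_2=0$ and $|H_2^{(k)}|\le N(2-\sigma)\Lambda\delta_k$. So Lemma \ref{lem_block} $(i)$ and \eqref{atom} give $|\cT_{H_2}a|\le N\Lambda A^{-d-1}$ on $B^*$.

Next, write $H_1=(2-\sigma)h_\vartheta(x)$ with $\vartheta=y/|y|$. By Lemma \ref{lem_hom},
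\[
\cT_{H_1}a=\int_{\bS^{d-1}}\Big(h_\vartheta\,(S_n-S_0)Y_\vartheta a-\sum_{k=1}^nS_{k-3}h_\vartheta\;P_kY_\vartheta a\Big)d\vartheta .
\]
We have $|S_{k-3}h_\vartheta|\le N\bM h_\vartheta$. By (F2) and H\"older's inequality, the $L_{q/2}$ norm of the integrand is at most $N\|h_\vartheta\|_q\|Y_\vartheta a\|_q\le N\|h_\vartheta\|_q|B|^{1/q}$. Since $|h_\vartheta|\le2\Lambda$, and $2B^*\subset B_{4A\rho}(x)$ for $x\in2B^*$,
\[
\int_{\bS^{d-1}}\|h_\vartheta\|_q^q\,d\vartheta\le N\Lambda^{q-1}\int_{2B^*}\osc_{4A\rho}H\,dx\le N\Lambda^{q-1}[H]_{*,4A}|B^*|.
\]
Consequently,
\begin{equation}\label{locH}
\|\cT_Ha\|_{L_{q/2}(B^*)}\le N\big(\Lambda^{1-1/q}[H]_{*,4A}^{1/q}+\Lambda A^{-d-1}\big)|B^*|^{2/q}.
\end{equation}

\textbf{Step 4.} We conclude by duality. Let $g\in L_{p',w'}$. Use \eqref{locE} and \eqref{locH} on $B^*$, where $q/2=s'$ and $|B^*|=A^d|B|$, and use \eqref{tail} outside $B^*$. This gives
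\[
\Big|\int a\,\cT_K^*g\,dx\Big|=\Big|\int g\,\cT_Ka\,dx\Big|\le N\varepsilon|B|\inf_B\bM_sg .
\]
Taking the supremum over atoms, we see that $N\varepsilon\inf_B\bM_sg$ bounds the mean oscillation of $\cT_K^*g$ on $B$ when $\rho<1$, and the mean of $|\cT_K^*g|$ on $B$ when $\rho=1$. Covering larger balls by unit balls, we obtain $(\cT_K^*g)^\#\le N\varepsilon\,\bM\bM_sg$. Now (F3) and (F1) give $\|\cT_K^*g\|_{p',w'}\le N\varepsilon\|g\|_{p',w'}$.
\end{proof}

We next invert the paraproduct, treating two cases together. In the \emph{elliptic case}, $K$ and $u\in C_c^\infty$ are independent of $t$, and $\|\cdot\|:=\|\cdot\|_{p,w}$. In the \emph{parabolic case}, $u$ is a test function, functions are extended by zero outside $(0,T)$, and $\|\cdot\|:=\|\cdot\|_\bL$.

\begin{lemma}\label{lem_coer}
There are positive $A_0,\gamma_0,N$, depending only on $d,p,K_0,\nu,\Lambda,\widetilde\sigma$, and on $p_1$ in the parabolic case, with the following property. If Assumption \ref{as_ell} holds and $[K]_{*,A_0}\le\gamma_0$ for each $t$, then for all $\lambda\ge0$,
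\[
\|\Ds u\|\le N\|u_t+\lambda u-\Pi_Ku\|+N\|u\|.
\]
\end{lemma}

\begin{proof}
Put $g:=u_t+\lambda u-\Pi_Ku$, $F_k:=2^{k\sigma}P_ku$, and $\widetilde P_j:=P_{j-1}+P_j+P_{j+1}$. Fix $j\ge3$ and $x_0$. Let $\kappa(t,y)$ be the average of $K(t,\cdot,y)$ over $B_{2^{-j}}(x_0)$; it satisfies Assumption \ref{as_ell}. By the location of the spectra,
\[
P_j(u_t+\lambda u-L_\kappa u)=P_j\Big(\widetilde P_jg+\sum_{|k-j|\le2}L_{K^{(k)}-\kappa}P_ku\Big).
\]
Duhamel's formula, with the kernels of Lemma \ref{lem_heat}, gives
\begin{equation}\label{duh}
P_ju(t)=\int_{-\infty}^te^{-\lambda(t-\tau)}\,h^j_{\tau,t}*\Big(\widetilde P_jg+\sum_{|k-j|\le2}L_{K^{(k)}-\kappa}P_ku\Big)(\tau)\,d\tau .
\end{equation}

Take $s$ from (F1) and $\alpha=2-2/s$. By Lemma \ref{lem_block} $(i)$,
\[
|L_{K^{(k)}-\kappa}P_ku(x)|\le N\|K^{(k)}(x,\cdot)-\kappa\|_{(2^{-k})}^\alpha\,\bM_sF_k(x),
\]
and the norm on the right is always at most $N$. Let $A\ge2$, $|x-x_0|\le A2^{-j}$, and $|k-j|\le2$. We split the convolution defining $K^{(k)}-\kappa$ into the parts inside and outside $B':=B_{2A2^{-j}}(x_0)$. Then
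\begin{align*}
\|K^{(k)}(x,\cdot)-\kappa\|_{(2^{-k})}&\le N2^{2jd}\int_{B'}\int_{B'}\|K(z,\cdot)-K(z',\cdot)\|_{(2^{-k})}\,dz\,dz'+NA^{-1}\\
&\le NA^{2d+1}[K]_{*,A}+NA^{-1},
\end{align*}
where we used \eqref{doub} to pass to the scale $4A2^{-j}\le A$. On the region $|x-x_0|>A2^{-j}$, the decay in Lemma \ref{lem_heat} gains a factor $A^{-\sigma/2}$. Evaluating \eqref{duh} at $x_0$, which is arbitrary, we find
\begin{equation}\label{point}
|F_j|\le N\,\bM^t\Big(\bM\widetilde P_jg+\varepsilon\sum_{|k-j|\le2}\bM\bM_sF_k\Big),
\end{equation}
where $\bM^t$ is the maximal operator in $t$ and
\[
\varepsilon:=\big(A^{2d+1}\sup_t[K]_{*,A}+A^{-1}\big)^\alpha+A^{-\sigma/2}.
\]

In the elliptic case $\bM^t$ can be omitted. In the parabolic case it is bounded on $\ell_2$-valued $\bL$. This follows from (F1) and Fubini's theorem when $p_1=p$, and then for all $p_1$ by the Rubio de Francia extrapolation theorem; see \cite{DK18}. Thus \eqref{point}, (F1), and (F2) show that the finite quantity $X:=\|(\sum_{j\ge3}|F_j|^2)^{1/2}\|$ satisfies
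\[
X\le N\|g\|+N\varepsilon(X+\|u\|).
\]
Choose $A=A_0$ large, and then $\gamma_0$ small, so that $N\varepsilon\le1/2$. Finally, $|\Ds S_2u|\le N\bM u$ and $|\Ds P_ju|\le N\bM F_j$, so $\|\Ds u\|\le N(X+\|u\|)$ by (F1) and (F2).
\end{proof}

\section{Proof of the main results}\label{sec_proof}

\subsection{Boundedness of the operator}

\begin{proof}[Proof of Theorem \ref{thm_bound}]
By scaling, let $R=8$. Since $[H]_{*,8}\le N\Lambda$, the estimate for $u\in C_c^\infty$ follows from \eqref{split}, \eqref{para}, and Lemma \ref{lem_rem} with $A=2$. It extends by density.
\end{proof}

\subsection{A priori estimates and solvability}

\begin{proof}[Proof of Theorems \ref{thm_ell} and \ref{thm_par}]
\textbf{Step 1.} We treat large $\lambda$, in both cases of Lemma \ref{lem_coer}. Let $N_1$ be the constant of that lemma. Choose $A$ large, and then $\gamma\le1$ small, so that Assumption \ref{as_osc} $(q,\gamma,4A)$ and Lemma \ref{lem_rem} imply
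\[
\|\cR_Ku\|\le(2N_1)^{-1}\|\Ds u\|.
\]
By scaling, we may assume that $R$ is a fixed number with $R\ge\max\{4A,2A_0\}$. By \eqref{doub},
\[
[K]_{*,A_0}\le[H]_{*,A_0}+N[K-H]_{q,2A_0}\le N\gamma .
\]
After decreasing $\gamma$, Lemma \ref{lem_coer} applies.

Put $f:=u_t-L_Ku+\lambda u$; in the elliptic case this changes the sign of $f$, which is immaterial. Then $u_t+\lambda u-\Pi_Ku=f+L_KS_0u+\cR_Ku$. Absorbing the last term and using \eqref{para}, we get
\[
\|\Ds u\|\le N\|f\|+N\|u\|.
\]
Also $\lambda|u|\le N\bM^t(u_t+\lambda u)$. Hence, by Theorem \ref{thm_bound},
\[
\|u_t\|+\lambda\|u\|\le N\|u_t+\lambda u\|\le N\|f\|+N\|L_Ku\|\le N\|f\|+N\|u\|.
\]
For $\lambda\ge\lambda_0$, a constant with the stated dependence, the term $N\|u\|$ is absorbed. The a priori estimates follow by density. Scaling back turns $\lambda_0$ into $NR^{-\sigma}$.

The kernels $\theta K+(1-\theta)(2-\sigma)\Lambda$, $\theta\in[0,1]$, satisfy the same assumptions as $K$. At $\theta=0$ the operator is a multiple of $-\Ds$. For it, solvability follows from the weighted Mikhlin theorem \cite{Ku} in the elliptic case and from \cite{DL23} in the parabolic case. The method of continuity gives solvability for $\lambda\ge\lambda_0$. This proves Theorem \ref{thm_par}.

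\textbf{Step 2.} From now on we are in the elliptic case, with $R$ normalized as above. We adjust $q,\gamma,R,\lambda_0$ so that Step 1 also applies to $(p,w)=(2,1)$. Write $G_\lambda:=(\lambda-L_K)^{-1}$. We claim that $G_{\lambda_0}$ preserves nonnegativity.

Let $K_\epsilon$ be the convolution of $K$ in $x$ with a standard nonnegative mollifier. By Minkowski's inequality, it satisfies the same assumptions as $K$. Let $0\le g\in C_c^\infty$. The method of continuity in $H^\sigma_{p,w}\cap H^\sigma_2$ shows that $v:=(\lambda_0-L_{K_\epsilon})^{-1}g$ belongs to both spaces. All $x$-derivatives of $K_\epsilon$ are bounded, so Theorem \ref{thm_bound} applies to them and to their difference quotients. Taking difference quotients in the equation repeatedly, we get $v\in H_2^n$ for all $n$. Thus $v$ is a classical solution that vanishes at infinity. At a negative minimum we would have $\lambda_0v-L_{K_\epsilon}v<0$. Hence $v\ge0$.

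By dominated convergence, $L_{K_\epsilon}u\to L_Ku$ in $L_{p,w}$ for $u\in C_c^\infty$. By the uniform bound, the same holds for $u\in H^\sigma_{p,w}$. Therefore
\[
v-G_{\lambda_0}g=(\lambda_0-L_{K_\epsilon})^{-1}(L_{K_\epsilon}-L_K)G_{\lambda_0}g\to0,
\]
and the claim follows by density.

\textbf{Step 3.} Fix $0<\lambda_1<\lambda_0$. Suppose that $\lambda\in[\lambda_1,\lambda_0]$, and that $G_\lambda$ exists and preserves nonnegativity. We bound its norm $\|G_\lambda\|$ on $L_{p,w}$ independently of $\lambda$.

By Lemma \ref{lem_block} $(ii)$, there is $r$ with $|L_\kappa\phi_r|\le\lambda_1\phi_r/2$ for all kernels $\kappa(y)$ with bound $\Lambda$. For $v\in L_{p,w}$, the function $\Phi:=\phi_r*|v|$ is smooth, with $|D^j\Phi|\le N\Phi\le N\bM v$ for $j\le2$. So $\Phi\in H^\sigma_{p,w}$, and approximation by cutoffs shows that $L_K\Phi$ is given by the defining integral. Consequently $(\lambda-L_K)\Phi\ge\lambda_1\Phi/2$, which gives $G_\lambda\Phi\le2\Phi/\lambda_1$. Since $|S_jv|\le N(j,r)\Phi$, we obtain $\|G_\lambda S_j\|\le N(j,\lambda_1)$.

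On the other hand, (F2) gives $\|(1-S_j)G_{\lambda_0}\|\le N2^{-j\sigma}$. The resolvent identity
\[
G_\lambda=G_{\lambda_0}+(\lambda_0-\lambda)G_\lambda S_jG_{\lambda_0}+(\lambda_0-\lambda)G_\lambda(1-S_j)G_{\lambda_0}
\]
now yields $\|G_\lambda\|\le N(j,\lambda_1)+N\lambda_02^{-j\sigma}\|G_\lambda\|$. Fixing $j$ large, we get $\|G_\lambda\|\le N_2=N_2(\lambda_1)$.

For $0\le h\le1/(2N_2)$, the series $G_{\lambda-h}=\sum_{n\ge0}h^nG_\lambda^{n+1}$ converges and preserves nonnegativity. Starting from $\lambda_0$, we reach every $\lambda\in[\lambda_1,\lambda_0]$ in finitely many steps. Estimate \eqref{est} for these $\lambda$ follows by applying Step 1 to $L_Ku-\lambda_0u=f-(\lambda_0-\lambda)u$.
\end{proof}

\section{Counterexamples with a prescribed majorant}\label{sec_counter}

In this section $w=1$, and constants may depend on $d,p,\sigma$. Put $\delta_y^2u(x):=u(x+y)+u(x-y)-2u(x)$. If $E$ is even in $y$, then $L_Eu=\frac12\int\delta_y^2u\,E\,|y|^{-d-\sigma}dy$. If also $|E|\le c$, Minkowski's inequality gives
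\begin{equation}\label{sep}
\|L_Eu\|_p\le
\begin{cases}
Nr^{-\sigma}\|u\|_p&\text{if }E=0\text{ for }|y|<r,\\
Nr^{2-\sigma}\|D^2u\|_p&\text{if }E=0\text{ for }|y|>r.
\end{cases}
\end{equation}

\subsection{Oscillation of kernels with a majorant}

For a dyadic cube $J$, let $W_J:=\sum_{Q\subset J}\omega_Q^21_Q$.

\begin{lemma}\label{lem_suff}
If \eqref{class} holds and $q\ge2$, then $\lim_{R\to0}[K]_{q,R}\le N(q)A\,C(\omega)^{1/2}$.
\end{lemma}

\begin{proof}
Let $e_r(x):=\|K(x,\cdot)-c\|_{(r)}$. Then $(\osc_rK)^2\le2e_r^2+2\fint_{B_r(\cdot)}e_r^2$. By the duality argument for \eqref{dual}, it suffices to bound the $L_{q/2}$ average of $\int_0^\rho e_r^2\,dr/r$ over balls of radius $2\rho$. Let $\delta:=\sigma$ if $\sigma\le1$, and $\delta:=\sigma-1$ otherwise. Fubini's theorem gives
\[
\int_0^\rho e_r(x)^2\frac{dr}r\le NA^2\int_0^\rho\Omega(x,s)^2\frac{ds}s+NA^2\int_\rho^1\bar\omega(2s)^2\Big(\frac\rho s\Big)^\delta\frac{ds}s .
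\]
The last term tends to zero with $\rho$. For the first, cover the ball by boundedly many dyadic cubes $J$ with $\rho\le\ell(J)<2\rho$. On $J$ the integral is at most $W_J$. The John--Nirenberg inequality for Carleson sequences \cite[Corollary 5.7]{FJ},
\[
\Big(\fint_JW_J^{q/2}\Big)^{2/q}\le N(q)\sup_{J'\subset J}\fint_{J'}W_{J'},
\]
completes the proof.
\end{proof}

\subsection{Random test functions}

Given a majorant, define
\[
Gu(x):=\frac12\int_{\bR^d}|\delta_y^2u(x)|\,\Omega(x,|y|)\frac{dy}{|y|^{d+\sigma}}.
\]

\begin{lemma}\label{lem_rand}
Let $0<\beta\le1/2$, $b>0$, and $A:=\beta^{-2}b^{-1/2}$. Let $J$ be a dyadic cube, $r\le\ell(J)$, and $\Xi:=b^{1/2}|J|^{1/p}$. Suppose that only finitely many $\omega_Q$ are nonzero, all with $Q\subset J$ and $\ell(Q)\le r$, and that
\[
W_J\le3b,\qquad|\{x\in J:W_J(x)<b\}|\le\beta|J|.
\]
Then there is $u\in C_c^\infty$ such that $F:=\Ds u$ satisfies
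\begin{gather}
\|F\|_p\ge\Xi/N,\qquad\|u\|_p\le Nr^\sigma\Xi,\qquad\|F\|_{L_p(J^c)}\le\eta(r/\ell(J))\,\Xi,\label{r1}\\
\big\|\big(|F|+2b^{1/2}-A\,Gu\big)_+\big\|_{L_p(J)}\le N\beta^{1/(2p)}\,\Xi .\label{r2}
\end{gather}
Here $N$ and the function $\eta$ depend only on $d,p,\sigma$, and $\eta(0+)=0$.
\end{lemma}

\begin{proof}
Take $\psi_0\in C_c^\infty$ with $0\le\psi_0\le1$ and $\psi_0=1-|x|^2$ near the origin. Then $\Ds\psi_0(0)>0$. Hence a sufficiently wide dilate $\psi$ of $\psi_0$ satisfies $\Ds\psi(x)\ge1/N$ and $|\delta^2_y\psi(x)|\ge1/N$ for $x\in[0,1]^d$ and $1/2<|y|\le1$. Let $x_Q$ be the lowest corner of $Q$, and let $X_Q$ be independent standard Gaussian variables. Define
\[
u(x):=\sum_QX_Q\,\omega_Q\,\ell(Q)^\sigma\,\psi\big((x-x_Q)/\ell(Q)\big).
\]

\textbf{Step 1.} We bound the moments of the quantities in \eqref{r1}. The variable $F(x)$ is Gaussian, and its variance $V(x)$ satisfies
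\[
\frac{W_J}N\le V\le N\sum_Q\omega_Q^2\Big(1+\frac{|x-x_Q|}{\ell(Q)}\Big)^{-2(d+\sigma)}\le N\widetilde V,\qquad\widetilde V:=\sum_Q\omega_Q^2(\bM1_Q)^2 .
\]
By (F1), $\|\widetilde V^{1/2}\|_s\le Nb^{1/2}|J|^{1/s}$ for $s=p,2p$. It follows that $\bE\|F\|_p^p\ge\Xi^p/N$ and, by Minkowski's inequality, $\bE\|F\|_p^{2p}\le N\Xi^{2p}$. The variance of $u(x)$ is at most $Nr^{2\sigma}\widetilde V$, so $\bE\|u\|_p^p\le Nr^{\sigma p}\Xi^p$.

Let $\epsilon:=(r/\ell(J))^{1/2}$. The points of $J^c$ within distance $\epsilon\ell(J)$ of $J$ form a set of measure at most $N\epsilon|J|$, on which we use the Cauchy--Schwarz inequality. At the other points of $J^c$ we have $V\le N\epsilon^{2\sigma}\widetilde V$. Therefore
\[
\bE\|F\|_{L_p(J^c)}^p\le N(\epsilon^{1/2}+\epsilon^{\sigma p})\Xi^p .
\]

\textbf{Step 2.} We show that $Gu$ is rarely small. Fix $x$ with $W_J(x)\ge b$. For $Q\ni x$ and $\ell(Q)/2<|y|\le\ell(Q)$, the Gaussian variable $\delta^2_yu(x)$ has standard deviation at least $\omega_Q\ell(Q)^\sigma/N$. Call $y$ \emph{bad} if $|\delta^2_yu(x)|<\beta\omega_Q\ell(Q)^\sigma$. This has probability at most $N\beta$.

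Give the annulus associated with $Q$ the measure $\omega_Q^2\ell(Q)^\sigma|y|^{-d-\sigma}dy$. The total mass of these annuli is a constant multiple of $W_J(x)$. By Markov's inequality, outside an event of probability $N\beta$ the bad points carry at most half of this mass. In that case $Gu(x)\ge\beta b/N$, that is, $A\,Gu(x)\ge b^{1/2}/(N\beta)$.

Put $Z:=|F|+2b^{1/2}$. We use the Cauchy--Schwarz inequality on the exceptional event and Chebyshev's inequality off it. This gives, at $x$,
\[
\bE(Z-A\,Gu)_+^p\le N\beta^{1/2}(V+b)^{p/2}+N\beta^pb^{-p/2}(V+b)^p .
\]
On the set $\{W_J<b\}$ we use $\bE Z^p\le N(V+b)^{p/2}$ and the Cauchy--Schwarz inequality in $x$. Altogether, the $p$-th power of the left side of \eqref{r2} has expectation at most $N\beta^{1/2}\Xi^p$.

By the Paley--Zygmund inequality, the lower bound in \eqref{r1} holds with probability at least $1/N$. After enlarging their constants, each of the three upper bounds fails with probability less than $1/(3N)$. So some realization satisfies all four.
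\end{proof}

We record how $Gu$ is realized by a kernel. If $\tau$ is measurable and $|\tau|\le A$, then $E:=\tau(x)\Omega(x,|y|)\operatorname{sgn}\delta_y^2u(x)$ is even in $y$, and $L_Eu=\tau\,Gu$. So for any real function $f$ we can choose $E$ with
\begin{equation}\label{real}
|E|\le A\Omega,\qquad|f+L_Eu|=(|f|-A\,Gu)_+ .
\end{equation}
In Lemma \ref{lem_rand}, $\Omega$ is supported on finitely many sets $Q\times\{\ell(Q)/2<|y|\le\ell(Q)\}$ and is constant on each. Approximating inside these sets, we can make $E$ continuous and compactly supported in $\{0<|y|\le r\}$. This preserves evenness and the bound $|E|\le A\Omega$, and changes $L_Eu$ by an arbitrarily small amount in $L_p$.

\begin{lemma}\label{lem_glue}
Suppose that for each $n$ and all sufficiently small $r$ we are given $u\in C_c^\infty$ and an even continuous kernel $E$, compactly supported in $\{0<|y|\le r\}$, with
\[
\|\Ds u\|_p=1,\qquad\|u\|_p\le N_nr^\sigma,\qquad|E|\le c/(2n).
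\]
Then we can select one pair $(u_n,E_n)$ for each $n$ so that the $E_n$ have disjoint supports, $K:=c+\sum_nE_n$ is uniformly continuous, and
\[
\|u_n\|_p+\|L_Ku_n-L_{c+E_n}u_n\|_p\to0 .
\]
\end{lemma}

\begin{proof}
Choose $r_n\downarrow0$ successively, so small that $E_1,\dots,E_{n-1}$ vanish for $|y|\le r_n$ and
\[
r_n^{2-\sigma}\|D^2u_{n-1}\|_p\le1/n,\qquad\|u_n\|_p+\|L_{E_1+\dots+E_{n-1}}u_n\|_p\le1/n .
\]
The second requirement can be met by the first line of \eqref{sep}. The second line of \eqref{sep} then gives $\|L_{\sum_{i>n}E_i}u_n\|_p\le N/n$. The series for $K$ converges uniformly.
\end{proof}

\subsection{Proof of the counterexamples}

\begin{proof}[Proof of Theorem \ref{thm_sharp}]
The ``if'' parts of $(i)$ and $(ii)$ follow from Lemma \ref{lem_suff} and Theorems \ref{thm_bound} and \ref{thm_ell}, with $H=0$.

Now let $C(\omega)>0$, $0<\beta\le1/2$, and $0<b<\beta C(\omega)/2$. Choose $m\ge1$ with $\eta(2^{-m})\le\beta^{1/(2p)}$, and let $r$ be so small that $m\,\bar\omega(r)^2\le b$. We claim that some dyadic cube $J$ with $\ell(J)\le r$ satisfies
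\[
|\{x\in J:W_J(x)\le2b\}|<\beta|J|.
\]
Suppose not. In each such $J$, consider the maximal cubes $J'$ with $\sum_{J'\subset Q\subset J}\omega_Q^2>2b$. Their total measure is at most $(1-\beta)|J|$. The cubes not contained in any $J'$ contribute at most $2b|J|$ to $\sum_{Q\subset J}\omega_Q^2|Q|$. Iterating inside each $J'$, we bound this sum by $2b|J|/\beta$. This contradicts the choice of $b$.

For this $J$, keep $\omega_Q$ only if
\[
Q\subset J,\qquad2^{-l}\le\ell(Q)\le2^{-m}\ell(J),\qquad\sum_{Q\subsetneq Q'\subset J}\omega_{Q'}^2\le2b,
\]
and replace it by zero otherwise. The top $m$ generations contribute at most $b$ to $W_J$. So for large $l$ the reduced majorant satisfies the hypotheses of Lemma \ref{lem_rand}. Apply that lemma and \eqref{real} with $f=-F$, and normalize. We obtain $u$ and an even continuous $E$, compactly supported in $\{0<|y|\le r\}$, such that
\begin{equation}\label{pair}
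\begin{gathered}
\|\Ds u\|_p=1,\qquad\|u\|_p\le Nr^\sigma,\qquad\|L_{c+E}u\|_p\le N\beta^{1/(2p)},\\
|E|\le A\Omega,\qquad A=\beta^{-2}b^{-1/2}.
\end{gathered}
\end{equation}
Note that $|E|\le A\bar\omega(r)\to0$ as $r\to0$.

With $\beta$ and $b$ fixed, Lemma \ref{lem_glue} gives $K\in\cK(\omega)$ such that
\[
\limsup_{n\to\infty}\|L_Ku_n-\lambda u_n\|_p\le N\beta^{1/(2p)}\quad\text{for every }\lambda .
\]
Since $\beta$ is arbitrary, no single constant works in \eqref{est}. This proves $(ii)$.

If $C(\omega)=\infty$, take $\beta_n\to0$, and then $b_n$ so large that $A_n\to0$. Lemma \ref{lem_glue} gives $K\in\cK(\omega)$ with $\|L_Ku_n\|_p+\|u_n\|_p\to0$, which proves $(iii)$. Finally, \eqref{pair} implies $\|L_{E/A_n}u\|_p\ge1/(2A_n)$ for large $n$. Applying Lemma \ref{lem_glue} to the pairs $(u,E/A_n)$ gives $K\in\cK(\omega)$ with $\|L_Ku_n\|_p\to\infty$, while $u_n$ is bounded in $H_p^\sigma$. This proves $(i)$.
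\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_large}]
We remove the error in \eqref{pair} by correcting it on smaller and smaller sets. Fix $\beta$ so that $N\beta^{1/(2p)}\le1/4$ in \eqref{r2}, and take $b=1$ and $A=\beta^{-2}$. A \emph{step function} is a finite linear combination of indicators of disjoint dyadic cubes of side at most one.

\textbf{Step 1.} We construct a corrector for one cube. Let $J$ be a dyadic cube and $\epsilon>0$. Let $\omega^J_Q:=m^{-1/2}$ for the cubes $Q\subset J$ in $m$ consecutive generations, beginning at side length $r$, and $\omega^J_Q:=0$ otherwise. The corresponding function $W_J$ is $1_J$. Take $m$ large and $r\le\epsilon$ small. Let $v_J$ be the function from Lemma \ref{lem_rand}, and let $E_J$ be given by \eqref{real} with $f=1_J-\Ds v_J$.

By \eqref{r2}, the restriction of $1+L_{c+E_J}v_J$ to $J$ has $L_p$ norm at most $|J|^{1/p}/4$. Where it is nonzero, the function in \eqref{r2} is at least one. So it vanishes outside a set of measure $|J|/4$. We approximate it by a step function $g_J$, use \eqref{r1} outside $J$, and make $E_J$ continuous. This gives
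\begin{gather*}
\|1_J+L_{c+E_J}v_J-g_J\|_p\le\epsilon,\qquad\|v_J\|_p\le\epsilon,\\
|E_J|\le A\Omega^J\le\epsilon,\qquad\|g_J\|_p\le\tfrac12|J|^{1/p}.
\end{gather*}
The cubes of $g_J$ lie in $J$ and have total measure at most $|J|/2$. After subdivision, they are smaller than every $Q$ with $\omega^J_Q\ne0$.

\textbf{Step 2.} We iterate. Fix $n$. Start with $u=u^0\in C_c^\infty$ satisfying $\|\Ds u^0\|_p=2$, with $E=0$, and with a step function $g$ such that $\|L_cu^0-g\|_p\le1/n$. To \emph{process} a cube $J$ on which $g$ has the value $a_J$ means to replace $(u,E,g)$ by
\[
\big(u+a_Jv_J,\ E+E_J,\ g-a_J1_J+a_Jg_J\big).
\]
This changes $L_{c+E}u-g$ by
\[
L_{E_J}u+a_JL_Ev_J+a_J(1_J+L_{c+E_J}v_J-g_J),
\]
which tends to zero in $L_p$ as $\epsilon\to0$, by \eqref{sep}. We always take $\epsilon$ less than $c/(2n)$ and less than half the side of every cube used before.

Process the cubes of $g$ one at a time, then the cubes newly created, and so on for $n$ rounds. Each round at least halves $\|g\|_p$. Choose the finitely many $\epsilon$ so small that the changes add up to at most $1/n$, and that $\|u-u^0\|_p$ is small enough to ensure $\|\Ds u\|_p\ge1$. The latter is possible by lower semicontinuity. At the end,
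\[
\|L_{c+E}u\|_p\le2/n+3\cdot2^{-n},\qquad|E|\le c/(2n).
\]

The majorants $\omega^J$ occupy disjoint generations, so they combine into one finite majorant $\omega$ with $|E|\le A\Omega\le c/(2n)$. Let $J'$ be any dyadic cube. The processed cubes $J\subset J'$ have total measure at most $2|J'|$, and each contributes $|J|$ to $\sum_{Q\subset J'}\omega_Q^2|Q|$. Among the processed cubes $J\supsetneq J'$, only the smallest can contribute, and it contributes at most $|J'|$. Hence
\[
\sum_{Q\subset J'}\omega_Q^2|Q|\le3|J'|.
\]

\textbf{Step 3.} Dyadic dilations preserve this bound and the ratio $\|L_{c+E}u\|_p/\|\Ds u\|_p$. Shrink the $n$-th construction, translate it by $ne_1+(\frac12,\dots,\frac12)$ so that its cubes lie in $ne_1+[0,1)^d$, and normalize $u$. Lemma \ref{lem_glue} yields a kernel $K$ with $\|\Ds u_n\|_p=1$ and $\|L_Ku_n\|_p+\|u_n\|_p\to0$. The finite majorants lie in different unit cubes, and their entries tend to zero with $n$. Together they form a majorant with $C(\omega)\le3$, and $K\in\cK(\omega)$. The boundedness of $L_K$ follows from Lemma \ref{lem_suff} and Theorem \ref{thm_bound}.
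\end{proof}

\begin{thebibliography}{99}

\bibitem{AJ} K. F. Andersen and R. T. John, Weighted inequalities for vector-valued maximal functions and singular integrals, \emph{Studia Math.} 69 (1980).

\bibitem{CFL} F. Chiarenza, M. Frasca, and P. Longo, $W^{2,p}$-solvability of the Dirichlet problem for nondivergence elliptic equations with VMO coefficients, \emph{Trans. Amer. Math. Soc.} 336 (1993).

\bibitem{CM} R. R. Coifman and Y. Meyer, Au del\`a des op\'erateurs pseudo-diff\'erentiels, \emph{Ast\'erisque} 57 (1978).

\bibitem{DJK23} H. Dong, P. Jung, and D. Kim, Boundedness of non-local operators with spatially dependent coefficients and $L_p$-estimates for non-local equations, \emph{Calc. Var. Partial Differential Equations} 62 (2023).

\bibitem{DJK26} H. Dong, P. Jung, and D. Kim, Boundedness and $L_p$-estimates for non-local operators with square-Dini continuous coefficients, arXiv:2611.31039.

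\bibitem{DK12} H. Dong and D. Kim, On $L_p$-estimates for a class of non-local elliptic equations, \emph{J. Funct. Anal.} 262 (2012).

\bibitem{DK18} H. Dong and D. Kim, On $L_p$-estimates for elliptic and parabolic equations with $A_p$ weights, \emph{Trans. Amer. Math. Soc.} 370 (2018).

\bibitem{DL23} H. Dong and Y. Liu, Sobolev estimates for fractional parabolic equations with space-time non-local operators, \emph{Calc. Var. Partial Differential Equations} 62 (2023).

\bibitem{FKP} R. Fefferman, C. Kenig, and J. Pipher, The theory of weights and the Dirichlet problem for elliptic equations, \emph{Ann. of Math.} 134 (1991).

\bibitem{FJ} M. Frazier and B. Jawerth, A discrete transform and decompositions of distribution spaces, \emph{J. Funct. Anal.} 93 (1990).

\bibitem{KP} C. Kenig and J. Pipher, The Dirichlet problem for elliptic equations with drift terms, \emph{Publ. Mat.} 45 (2001).

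\bibitem{Kr} N. V. Krylov, \emph{Lectures on Elliptic and Parabolic Equations in Sobolev Spaces}, Amer. Math. Soc., 2008.

\bibitem{Ku} D. S. Kurtz, Littlewood--Paley and multiplier theorems on weighted $L^p$ spaces, \emph{Trans. Amer. Math. Soc.} 259 (1980).

\bibitem{L26} C. Liu, preprint, 2026, as described in \cite{DJK26} and \cite{R26}.

\bibitem{MP14} R. Mikulevi\v{c}ius and H. Pragarauskas, On the Cauchy problem for integro-differential operators in Sobolev classes and the martingale problem, \emph{J. Differential Equations} 256 (2014).

\bibitem{R26} J. Ryu, Sobolev regularity for nondivergence form nonlocal equations with irregular kernels, arXiv:2611.20875.

\bibitem{Sa} K. Sato, \emph{L\'evy Processes and Infinitely Divisible Distributions}, Cambridge Univ. Press, 1999.

\end{thebibliography}

\end{document}
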